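\documentclass[12pt]{article}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

\title{\textbf{A short proof of the dynamical Mordell--Lang property for totally inseparable liftings of Frobenius}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{spacing}{1.25}

\maketitle

\begin{abstract}
She Yang proved that totally inseparable liftings of Frobenius on $\PP^N$, over a non-archimedean field of positive characteristic, have the dynamical Mordell--Lang (DML) property. We give a short elementary proof, valid over any valued field of positive characteristic. One polynomial identity takes the place of the jet schemes in the original argument, and Noether normalization takes the place of alterations.
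\end{abstract}

\section{Introduction}
Throughout, $p$ is a prime, $q>1$ is a power of $p$, $N\geq1$, and $\NN=\{0,1,2,\dots\}$. Arithmetic progressions are the sets $\{a+bn\mid n\in\NN\}$ with $a,b\in\NN$, singletons included. A \emph{form} is a homogeneous polynomial in $x=(x_0,\dots,x_N)$. We write $v^{(q)}$ for the vector obtained by raising each entry of $v$ to the power $q$. If $F$ is a self-map or an $(N+1)$-tuple of forms, $F^n$ is its $n$th iterate.

Consider an endomorphism $f$ of a quasi-projective variety over a field $K$. Each $K$-point $\alpha$ and each closed subvariety $V$, possibly reducible, determine a \emph{return set} $\{n\in\NN\mid f^n(\alpha)\in V\}$. The map $f$ has the \emph{DML property} if all its return sets are finite unions of arithmetic progressions. The following conjecture comes from \cite{GT09}.

\begin{conjecture}[Ghioca--Tucker]
In characteristic $0$, the DML property always holds.
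\end{conjecture}

It is known for \'etale maps \cite{BGT10} and for endomorphisms of $\mathbb{A}^2$ \cite{Xie17,Xie}, among other cases; see the book \cite{BGT16}. In characteristic $p$ the property can fail. Over $\FF_p(t)$, the orbit of $(1,1)$ under $(u,v)\mapsto(tu,(1-t)v)$ meets the line $u+v=1$ exactly at the times $1,p,p^2,\dots$ \cite[Example 3.4.5.1]{BGT16}. Work in positive characteristic has therefore gone in two directions.
\begin{enumerate}
\item One can try to describe the return sets that occur. See \cite{CGSZ21,XY}.
\item One can look for classes of maps that keep the DML property. Birational endomorphisms of $\mathbb{A}^2$ and automorphisms of projective surfaces keep it when their first dynamical degree exceeds $1$ \cite{Xie14,Xie23}.
\end{enumerate}

Our subject is a theorem of Yang \cite[Theorem 1.0.2]{Yan23} in the second direction.

\begin{theorem}[Yang]\label{main}
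Let $K$ be a field of characteristic $p$, and let $\OO_K$ be a valuation ring of $K$ with maximal ideal $\mm_K$. Let $A=(a_{ij})\in GL_{N+1}(\OO_K)$, and let $g_0,\dots,g_N$ be forms of degree $q/p$ with coefficients in $\mm_K$. Put
$$F_i=\sum_{j=0}^{N}a_{ij}x_j^q+g_i(x_0^p,\dots,x_N^p)\qquad(0\leq i\leq N).$$
Then the endomorphism $f=[F_0:\cdots:F_N]$ of $\PP^N_K$ has the DML property.
\end{theorem}

The $F_i$ do define an endomorphism, since their reductions modulo $\mm_K$ have no common zero in projective space. Yang states the theorem for a complete algebraically closed non-archimedean field. We need neither completeness nor algebraic closedness, and the valuation may have any rank. As in \cite{Yan23}, the main case is that of a local field, which we treat in the following form.

\begin{theorem}\label{local}
Let $k$ be a subfield of $\FF_q$, let $\OO=k[[t]]$ and let $L=k((t))$. Let $F=(F_0,\dots,F_N)$ be a tuple of forms of degree $q$ such that, for all $i$,
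$$F_i\in\OO[x_0^p,\dots,x_N^p]\qquad\text{and}\qquad F_i\equiv x_i^q\pmod t.$$
Then every return set of the endomorphism $f=[F_0:\cdots:F_N]$ of $\PP^N_L$ is finite or has finite complement in $\NN$.
\end{theorem}

The only earlier proof of Theorem \ref{main} that we know is Yang's, which is also the one outlined in \cite[Section 4]{Xie}. For local fields it uses R\"ossler's jet schemes and critical schemes \cite{Ros13} to lift the points of the special fiber of a subvariety to ``unstable'' points. It then shows that $f$ acts on these lifts as a Galois automorphism. To reach general fields it normalizes the matrix $A$ and builds an embedding into a local field, using an approximation argument and de Jong's alterations.

Our proof works directly with equations. Let $X$ be a subvariety in which the points of $f^n(\PP^N(L))$ are dense for every $n$, and let $H\in\OO[x]$ be a form vanishing on $X$. Because $F^n$ involves only $p^n$th powers of the variables, we can write
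$$H\circ F^n=\sum_{0\leq i<p^n}t^i\,h_i^{\,p^n}\qquad\text{with }h_i\in\OO[x].$$
Density forces each point of $X$ to be $f^n(y)$ for a common zero $y$ of the $h_i$. Since $F$ lifts Frobenius, $h_i(F(y))$ is divisible by $t$. Hence $H\circ F$ is divisible by $t^{p^n}$ at every point of $X$. As $n$ is arbitrary, $f(X)\subseteq X$.

Several ingredients have a history. The plan of proving invariance over a local field and then embedding the general case is Yang's. The density hypothesis is the one used in the proof of \cite[Proposition 3.2.1]{Yan23}, and it parallels the use of $p^n$-divisible points for the Mordell--Lang conjecture in \cite{AV92,Ros13}. Comparing a lifting of Frobenius with the Frobenius acting on coefficients goes back to Scanlon; see \cite{Xie18} and \cite[Section 4]{Xie}. Splitting an equation along a basis over the $p^n$th powers is the device of Cartier operators, familiar from \cite{CKMR80} and from Derksen's Skolem--Mahler--Lech theorem \cite[Section 5]{Der07}. What we add is the estimate just described, which makes the lifting of points unnecessary.

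Section 2 reduces Theorem \ref{local} to an invariance statement and records two elementary lemmas. Section 3 proves the invariance. In Section 4 we deduce Theorem \ref{main} and recover some related results of \cite{Yan23}. Nothing from \cite{Yan23} is assumed.

\section{Preparations}
In this section and the next, $k,\OO,L,F$ and $f$ are as in Theorem \ref{local}. Closed sets and density refer to the Zariski topology of $\PP^N_L$.

\subsection{The geometric version}

\begin{theorem}\label{geom}
Let $X\subseteq\PP^N_L$ be a closed subset such that $X\cap f^n(\PP^N(L))$ is dense in $X$ for every $n\in\NN$. Then $f(X)\subseteq X$.
\end{theorem}

\begin{lemma}\label{reduce}
Theorem \ref{local} follows from Theorem \ref{geom}.
\end{lemma}

\begin{proof}
Let $S$ be the return set of $\alpha\in\PP^N(L)$ to a closed subvariety $V$, and suppose that $S$ is infinite. Let $X_n\subseteq V$ be the closure of $\{f^m(\alpha)\mid m\in S,\ m\geq n\}$. These closed sets decrease, so they are all equal to one set $X$ for $n\geq n_0$. For any $n$, the points $f^m(\alpha)$ with $m\in S$ and $m\geq\max(n,n_0)$ lie in $f^n(\PP^N(L))$ and are dense in $X$. Theorem \ref{geom} gives $f(X)\subseteq X$. Since $S$ is infinite, the orbit of $\alpha$ enters $X$, and from then on it stays in $X\subseteq V$.
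\end{proof}

\subsection{A congruence and an identity}
Extend the $t$-adic absolute value to an algebraic closure $\overline{L}$ of $L$, and let $\overline{\OO}$ be its valuation ring. Call $y\in\overline{L}^{N+1}$ \emph{normalized} if $\max_i|y_i|=1$. The first lemma uses that $F$ lifts Frobenius, and the second uses that $F$ is totally inseparable.

\begin{lemma}\label{cong}
If $y$ is normalized, then so is $F(y)$, and for every $h\in\OO[x]$ we have
$$h(F(y))\equiv h(y)^q\pmod{t\overline{\OO}}.$$
\end{lemma}

\begin{proof}
We have $F(y)\equiv y^{(q)}$ modulo $t\overline{\OO}$, so $F(y)$ is normalized. Since $k\subseteq\FF_q$, each $c\in\OO$ satisfies $c\equiv c^q$ modulo $t$. Writing $h=\sum_\mu c_\mu x^\mu$, we get
$h(F(y))\equiv\sum_\mu c_\mu^q\,y^{q\mu}=h(y)^q$.
\end{proof}

\begin{lemma}\label{split}
Let $H\in\OO[x]$ be a form, let $n\in\NN$, and put $Q=p^n$. There are forms $h_0,\dots,h_{Q-1}\in\OO[x]$ such that
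\begin{equation}\label{identity}
H\circ F^n=\sum_{i=0}^{Q-1}t^i\,h_i^{\,Q}.
\end{equation}
If $z\in L^{N+1}$ and $H(F^n(z))=0$, then $h_i(z)=0$ for all $i$.
\end{lemma}

\begin{proof}
The entries of $F^{m+1}$ are polynomials over $\OO$ in the $p$th powers of the entries of $F^m$. By induction, the entries of $F^n$ lie in $\OO[x_0^Q,\dots,x_N^Q]$. Thus $H\circ F^n=\sum_\mu c_\mu x^{Q\mu}$, where $c_\mu\in\OO$ and the monomials $x^\mu$ all have the same degree. As $k$ is perfect, every element of $k[[t^Q]]$ is a $Q$th power in $\OO$. Sorting the powers of $t$ by their exponent modulo $Q$, we can therefore write $c_\mu=\sum_{i=0}^{Q-1}t^ic_{\mu,i}^Q$ with $c_{\mu,i}\in\OO$. The forms $h_i=\sum_\mu c_{\mu,i}x^\mu$ satisfy \eqref{identity}.

For $z\in L^{N+1}$, each $h_i(z)^Q$ lies in $k((t^Q))$. The elements $1,t,\dots,t^{Q-1}$ are linearly independent over this field, which gives the last assertion.
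\end{proof}

\section{The proof of Theorem \ref{local}}
By Lemma \ref{reduce}, it is enough to prove Theorem \ref{geom}.

\begin{proof}[Proof of Theorem \ref{geom}]
Let $H\in\OO[x]$ be a form vanishing on $X$, and let $w$ be a normalized vector representing a point of $X(\overline{L})$. Such forms cut out $X$, so we must show that $H(F(w))=0$.

Fix $n$, take $Q=p^n$ and $h_0,\dots,h_{Q-1}$ from Lemma \ref{split}, and let $Y\subseteq\PP^N_L$ be the common zero locus of the $h_i$. By that lemma, every $z\in\PP^N(L)$ with $f^n(z)\in X$ lies in $Y$. So $f^n(Y)$ contains $X\cap f^n(\PP^N(L))$, which is dense in $X$. The set $f^n(Y)$ is closed because $Y$ is projective, and hence $X\subseteq f^n(Y)$.

It follows that $w=\lambda F^n(y)$ for some $\lambda\in\overline{L}^{\times}$ and some normalized $y$ with $h_i(y)=0$ for all $i$. By Lemma \ref{cong}, $F^n(y)$ is normalized, so $|\lambda|=1$. The same lemma gives $|h_i(F(y))|\leq|t|$ for all $i$. Now evaluate \eqref{identity} at $F(y)$:
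$$|H(F(w))|=\bigl|H\bigl(F^n(F(y))\bigr)\bigr|=\Bigl|\sum_{i=0}^{Q-1}t^i\,h_i(F(y))^Q\Bigr|\leq|t|^{p^n}.$$
The left side does not depend on $n$, so it is zero.
\end{proof}

\section{The proof of Theorem \ref{main}}
A return set involves only finitely many elements of $K$. We move them into a power series ring over a finite field, where an iterate of $f$ satisfies the hypotheses of Theorem \ref{local}.

\subsection{An embedding lemma}
The next lemma is an analogue in characteristic $p$ of Lech's embedding \cite{Lec53}, and it replaces \cite[Proposition 5.2.5]{Yan23}. The choice of power series by counting is as in the proof of \cite[Corollary 5.1.1]{Yan23}. Noether normalization serves a similar purpose in \cite{BG07}. We use the standard fact that a finite extension of a Laurent series field over a finite field, with the extended valuation, is again such a field \cite[Chapter II, \S\S2 and 4]{Ser79}.

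\begin{lemma}\label{embed}
Let $R$ be an integral domain that is finitely generated over $\FF_p$, and let $\mm$ be a maximal ideal of $R$. There are a finite field $k$ and an injective ring homomorphism $\iota:R\to k[[t]]$ with $\iota(\mm)\subseteq tk[[t]]$.
\end{lemma}

\begin{proof}
The field $\kappa=R/\mm$ is finite by the Nullstellensatz. By Noether normalization, $R$ is finite over a polynomial subring $P=\FF_p[u_1,\dots,u_d]$. Put $\nn=\mm\cap P$. There are uncountably many series in $\kappa[[s]]$ with a given constant term, and only countably many are algebraic over a given countable subfield of $\kappa((s))$. So we can successively choose $v_1,\dots,v_d\in\kappa[[s]]$, algebraically independent over $\FF_p$, such that $v_i$ has constant term $u_i\bmod\mm$. Identify $P$ with a subring of $\kappa[[s]]$ by $u_i\mapsto v_i$. Then $\nn=P\cap s\kappa[[s]]$.

Since $R/\nn R$ is a finite ring, only finitely many primes of $R$ lie over $\nn$, and all of them are maximal. By the Chinese remainder theorem, some $b\in\mm$ lies in none of them except $\mm$. The monic minimal polynomial $\varphi$ of $b$ over $\operatorname{Frac}(P)$ has coefficients in $P$, because $P$ is integrally closed. From $\varphi(b)=0$ we get $\varphi(0)\in bR\cap P\subseteq\nn$. Thus the product of the roots of $\varphi$ in $\overline{\kappa((s))}$ has absolute value less than $1$, and some root $\beta$ has $|\beta|<1$.

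Extend the inclusion of $P$ to a field embedding $\iota:\operatorname{Frac}(R)\to\overline{\kappa((s))}$ with $\iota(b)=\beta$. Its image lies in a finite extension of $\kappa((s))$, which we write as $k((t))$ with $k$ finite. As $R$ is integral over $P$, we have $\iota(R)\subseteq k[[t]]$. The prime $\{a\in R\mid\iota(a)\in tk[[t]]\}$ lies over $\nn$ and contains $b$, so it is $\mm$.
\end{proof}

\subsection{End of the proof and a generalization}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the return set of $\alpha\in\PP^N(K)$ to a closed subvariety $V$. Choose a coordinate vector $\xi\in\OO_K^{N+1}$ for $\alpha$ and forms $H_1,\dots,H_l\in\OO_K[x]$ defining $V$. With $F=(F_0,\dots,F_N)$, we have
$$S=\{n\in\NN\mid H_1(F^n(\xi))=\cdots=H_l(F^n(\xi))=0\}.$$
Let $R\subseteq\OO_K$ be the ring generated by the entries of $A$, $A^{-1}$ and $\xi$, and by the coefficients of the $g_i$ and the $H_j$. Choose a maximal ideal $\mm$ of $R$ containing $R\cap\mm_K$, and apply the embedding $\iota$ of Lemma \ref{embed} to all these data. This does not change $S$, since $\iota$ is injective. The matrix $A$ stays invertible, and the coefficients of the $g_i$ become divisible by $t$. So we may assume that $\OO_K=k[[t]]$ with $k$ finite.

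Now $F\equiv\overline{A}x^{(q)}\pmod t$ with $\overline{A}\in GL_{N+1}(k)$. The map $v\mapsto\overline{A}v^{(q)}$ permutes the finite set $k^{N+1}$; let $r$ be its order. By induction on the number of iterations, $F^r\equiv Bx^{(q^r)}\pmod t$ for some matrix $B$ over $k$. Hence $Bv^{(q^r)}=v$ for all $v\in k^{N+1}$. Taking the standard basis vectors for $v$ shows that $B$ is the identity, and then $c^{q^r}=c$ for every $c\in k$. The entries of $F^r$ are also polynomials in $x_0^p,\dots,x_N^p$.

Thus Theorem \ref{local} applies to $F^r$, with $q^r$ in place of $q$. For $0\leq j<r$, it shows that the return set $\{n\in\NN\mid rn+j\in S\}$ of $f^j(\alpha)$ under $f^r$ is finite or has finite complement. Therefore $S$ is a finite union of arithmetic progressions.
\end{proof}

Since the valuation ring in Theorem \ref{main} is arbitrary, we can pass to any local domain.

\begin{corollary}\label{cor}
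Let $(D,\mm_D)$ be a local domain contained in a field $K$ of characteristic $p$.
\begin{enumerate}
\item Theorem \ref{main} holds with $(D,\mm_D)$ in place of $(\OO_K,\mm_K)$.
\item Suppose that $D$ is noetherian. Let $f_D$ be a $D$-endomorphism of $\PP^N_D$ with zero relative differential, whose closed fiber is $[x]\mapsto[x^{(q)}]$. Then the induced endomorphism of $\PP^N_K$ has the DML property.
\end{enumerate}
\end{corollary}

\begin{proof}
Some valuation ring $\OO_K$ of $K$ contains $D$ and satisfies $\mm_K\cap D=\mm_D$ \cite[Theorem 10.2]{Mat86}. This proves (i).

In (ii), since $D$ is local, $f_D$ is given by forms $F_i\in D[x]$ of a common degree. After scaling by a unit, $F_i\equiv x_i^q\pmod{\mm_D}$. Let $\partial$ be any of the partial derivatives. The vanishing of $d(F_i/F_j)$ gives $F_j\,\partial F_i=F_i\,\partial F_j$ for all $i,j$. The $F_i$ have no common factor in $K[x]$, so $F_j$ divides $\partial F_j$, and $\partial F_j=0$ by degree. Hence $F_j\in D[x_0^p,\dots,x_N^p]$, and (i) applies with $A$ the identity.
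\end{proof}

\begin{remark}
Part (ii) contains \cite[Theorem 1.0.3 and Corollary 5.1.1]{Yan23}. Part (i) contains \cite[Proposition 5.2.6]{Yan23}: the hypothesis there says that the coefficients of the $g_i$ generate a proper ideal in the $\overline{\FF_p}$-algebra that they generate, and one localizes at a maximal ideal containing them.
\end{remark}

\begin{thebibliography}{CKMR80}

\bibitem[AV92]{AV92}
D. Abramovich and J. F. Voloch. Toward a proof of the Mordell--Lang conjecture in characteristic $p$. \emph{Internat. Math. Res. Notices} 1992, no. 5, 103--115.

\bibitem[BG07]{BG07}
E. Breuillard and T. Gelander. A topological Tits alternative. \emph{Ann. of Math.} 166 (2007), 427--474.

\bibitem[BGT10]{BGT10}
J. P. Bell, D. Ghioca and T. J. Tucker. The dynamical Mordell--Lang problem for \'etale maps. \emph{Amer. J. Math.} 132 (2010), 1655--1675.

\bibitem[BGT16]{BGT16}
J. P. Bell, D. Ghioca and T. J. Tucker. \emph{The Dynamical Mordell--Lang Conjecture}. Math. Surveys and Monographs 210, AMS, 2016.

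\bibitem[CGSZ21]{CGSZ21}
P. Corvaja, D. Ghioca, T. Scanlon and U. Zannier. The dynamical Mordell--Lang conjecture for endomorphisms of semiabelian varieties defined over fields of positive characteristic. \emph{J. Inst. Math. Jussieu} 20 (2021), 669--698.

\bibitem[CKMR80]{CKMR80}
G. Christol, T. Kamae, M. Mend\`es France and G. Rauzy. Suites alg\'ebriques, automates et substitutions. \emph{Bull. Soc. Math. France} 108 (1980), 401--419.

\bibitem[Der07]{Der07}
H. Derksen. A Skolem--Mahler--Lech theorem in positive characteristic and finite automata. \emph{Invent. Math.} 168 (2007), 175--224.

\bibitem[GT09]{GT09}
D. Ghioca and T. J. Tucker. Periodic points, linearizing maps, and the dynamical Mordell--Lang problem. \emph{J. Number Theory} 129 (2009), 1392--1403.

\bibitem[Lec53]{Lec53}
C. Lech. A note on recurring series. \emph{Ark. Mat.} 2 (1953), 417--421.

\bibitem[Mat86]{Mat86}
H. Matsumura. \emph{Commutative Ring Theory}. Cambridge University Press, 1986.

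\bibitem[R\"os13]{Ros13}
D. R\"ossler. On the Manin--Mumford and Mordell--Lang conjectures in positive characteristic. \emph{Algebra Number Theory} 7 (2013), 2039--2057.

\bibitem[Ser79]{Ser79}
J.-P. Serre. \emph{Local Fields}. Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Xie]{Xie}
J. Xie. Around the dynamical Mordell--Lang conjecture. arXiv:2307.05885.

\bibitem[Xie14]{Xie14}
J. Xie. Dynamical Mordell--Lang conjecture for birational polynomial morphisms on $\mathbb{A}^2$. \emph{Math. Ann.} 360 (2014), 457--480.

\bibitem[Xie17]{Xie17}
J. Xie. The dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane. \emph{Ast\'erisque} 394 (2017).

\bibitem[Xie18]{Xie18}
J. Xie. Algebraic dynamics of the lifts of Frobenius. \emph{Algebra Number Theory} 12 (2018), 1715--1748.

\bibitem[Xie23]{Xie23}
J. Xie. Remarks on algebraic dynamics in positive characteristic. \emph{J. Reine Angew. Math.} 797 (2023), 117--153.

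\bibitem[XY]{XY}
J. Xie and S. Yang. On the dynamical Mordell--Lang conjecture in positive characteristic. arXiv:2403.09181.

\bibitem[Yan23]{Yan23}
S. Yang. Dynamical Mordell--Lang conjecture for totally inseparable liftings of Frobenius. arXiv:2302.00948. Statement numbers refer to the arXiv version.

\end{thebibliography}

\end{spacing}
\end{document}
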